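\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\PO}{P_\Omega}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gap}{\vskip 0.07in}

\begin{document}

\title{\textbf{Sharp Stability of Nuclear Norm Minimization\\ in Noisy Matrix Completion}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} Cand\`es and Plan proved that nuclear norm minimization stably completes an $n\times n$ matrix of rank $r$ from a random fraction $p$ of its entries under arbitrary bounded noise. Their bound exceeds the oracle error by a factor $\sqrt n$. Krahmer and St\"oger showed that a dimension factor cannot be avoided on the descent cone, which left open whether the optimal solutions themselves incur it. We answer this question. For bounded rank and coherence and all $p\geq C\log^2n/n$, the worst-case ratio of the reconstruction error to the oracle error has the exact order $\min\{np,1/p\}^{1/4}$. It is thus polylogarithmic near the sampling threshold and never exceeds $O(n^{1/8})$. For growing rank there is a transition at $np\approx r^2$. Above it the ratio is $O((np)^{1/4})$. When $np=r^q$ with $1<q<2$, the ratio can be $n^{1/q-1/2-o(1)}$, although noise-free recovery is exact. The upper bounds come from a Hoffman-type error bound for the optimality system of the problem. They hold at every noise level and do not depend on the condition number.

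\section{Introduction}

The observed entries of a data matrix are seldom exact, so a completion method must keep its error under control when these entries are perturbed. The standard convex model for this purpose is
\begin{equation}\label{NM}
\min_Z\{\|Z\|_*:~\|\PO Z-B\|_F\leq\delta\}.
\end{equation}
Here $\|\cdot\|_*$ is the nuclear norm, $\Omega$ is the set of observed positions, $\PO$ sets all other entries to zero, and $B=\PO B$ contains the measurements of an unknown matrix $M\in\mathbb{R}^{n\times n}$ of rank $r$. We write $\Omega\sim\mathrm{Ber}(p)$ if the positions are observed independently with probability $p$. Let $M=U\Sigma V^T$ be the compact singular value decomposition. The matrix $M$, or the pair $(U,V)$, is called $\mu$-incoherent if all rows of $U$ and $V$ have squared norm at most $\nu:=\mu r/n$.

We call the data $(B,\delta)$ \emph{admissible} if $\delta>0$ and $M$ is feasible for (\ref{NM}). Nothing else is assumed about the noise, which may depend on $M$ and $\Omega$. An oracle that knows the tangent space of $M$ has a worst-case error of order $\delta/\sqrt p$ \cite{CP10}. The stability of (\ref{NM}) is therefore measured by
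$$\gamma(M,\Omega)=\sup\left\{\frac{\|Z^*-M\|_F}{\delta/\sqrt p}:~(B,\delta)\textrm{ is admissible and }Z^*\textrm{ solves (\ref{NM})}\right\}.$$

The noise-free problem is well understood. After the work in \cite{CR09,G11,C15,DC20}, exact recovery has recently been established for $np\geq C\mu r\log n$ \cite{H26,Y26}. For the noisy problem, Cand\`es and Plan \cite{CP10} proved that $\gamma(M,\Omega)=O(\sqrt n)$, and they drew attention to the distance between this bound and the oracle error (see also \cite{CP09}). If the Frobenius norm of the dual certificate is also controlled (cf.\ \cite{F22}), their argument gives a factor of about $\sqrt{r/p}$. This is still $n^{1/2-o(1)}$ when $np$ is polylogarithmic.

Krahmer and St\"oger \cite{KS21} showed that the dimension factor is a true feature of the descent cone: there are feasible matrices, with nuclear norm at most $\|M\|_*$, whose error carries such a factor. These matrices need not solve (\ref{NM}). Hence their result limits what a descent cone argument can prove, but it does not determine $\gamma(M,\Omega)$. Better error bounds are available in other settings, such as random noise \cite{KLT11,NW12,CC20}, algorithms other than (\ref{NM}) \cite{KMO10,K23}, and blind deconvolution at larger noise levels \cite{KS21,KKS23}. To our knowledge, the order of $\gamma(M,\Omega)$ has not been determined even for $r=1$.

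Our starting point is the approach of Zhao, Jiang and Luo \cite{ZJL} to $\ell_1$-minimization. They describe the solution set by the primal-dual Karush--Kuhn--Tucker (KKT) system, bound the duality gap with a vector from the range of the transposed design matrix, and convert gap and infeasibility into distance by Hoffman's lemma \cite{H52}. The advantage of this approach here is that the KKT system contains information which the descent cone does not. Every solution of (\ref{NM}) has a dual matrix of its own, and this matrix is supported on $\Omega$. Hoffman's lemma is not available for the nuclear norm, and error bounds such as that of Zhou and So \cite{ZS17} have unspecified constants. We therefore prove an explicit substitute.

The purpose of this paper is to determine $\gamma(M,\Omega)$ by this method. We first show that
\begin{equation}\label{main}
\gamma(M,\Omega)\leq C\min\left\{np,~\frac{\mu^2r^2}{p}\right\}^{1/4}\quad\textrm{if}\quad np\geq C(\mu^2r^2+\mu r\log^2n),
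\end{equation}
with high probability (Theorem 4.1). For bounded $\mu r$ and $np$ of order $\log^2n$, the factor $\sqrt n$ is thus replaced by $\sqrt{\log n}$, with no change to the model (\ref{NM}). We then show that the order $\min\{np,1/p\}^{1/4}$ is attained by a matrix of rank one throughout this range of $p$ (Theorem 5.3). Finally, we show that the exponent in the requirement $np\geq Cr^2$ cannot be lowered. If $np=r^q$ with $1<q<2$, then $\gamma(M,\Omega)$ can be as large as $n^{1/q-1/2-o(1)}$ (Theorem 6.1).

Section 2 collects the facts on certificates that we need. The error bound is proved in section 3 and applied to (\ref{NM}) in section 4. The two lower bounds occupy sections 5 and 6.

\emph{Notation.} We write $\|\cdot\|$ for the Euclidean norm of a vector and the spectral norm of a matrix. The largest absolute entry of a matrix is $\|\cdot\|_\infty$, and the largest norm of its rows and columns is $\|\cdot\|_{\infty,2}$. The vector of ones is $\one$, and $A_\Omega=\PO(\one\one^T)$. The tangent space of $(U,V)$ is $T=\{UA^T+A'V^T:A,A'\in\mathbb{R}^{n\times r}\}$. The orthogonal projections onto $T$ and $T^\perp$ are $P_T$ and $P_\perp$. The letters $C,c$ denote positive absolute constants which may change from line to line, and $a\lesssim b$ means $a\leq Cb$. We assume that $n$ is large. ``With high probability'' means with probability at least $1-Cn^{-c}$.

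\section{Certificates and regular sampling sets}

We begin with the matrix analogue of the individual weak range space property in \cite{ZJL}.

\gap
\textbf{Definition 2.1.} A matrix $G$ is a \emph{certificate} for $Z$ if $G=\PO G$, $\|G\|\leq1$ and $\ip GZ=\|Z\|_*$.

\gap
\textbf{Lemma 2.2.} \emph{Every optimal solution of (\ref{NM}) has a certificate. If $G$ is a certificate for $Z$, then}
\begin{equation}\label{KKT}
Z=XY^T,\quad GY=X,\quad G^TX=Y,\quad\|X\|_F^2=\|Y\|_F^2=\|Z\|_*
\end{equation}
\emph{for some matrices $X$ and $Y$.}

\gap
\emph{Proof.} An optimal solution minimizes the nuclear norm among the matrices that agree with it on $\Omega$. Hence some subgradient of the nuclear norm at this point is supported on $\Omega$, and it is a certificate. Next, let $Z=\sum_k\sigma_kx_ky_k^T$ be a singular value decomposition with $\sigma_k>0$. Definition 2.1 forces $x_k^TGy_k=1$, so $Gy_k=x_k$ and $G^Tx_k=y_k$. Take $\sqrt{\sigma_k}x_k$ and $\sqrt{\sigma_k}y_k$ as the columns of $X$ and $Y$. ~$\Box$

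\gap
\textbf{Definition 2.3.} The set $\Omega$ is \emph{$p$-regular} for $M$ if
\begin{equation}\label{iso}
\tfrac p2\|F\|_F^2\leq\|\PO F\|_F^2\leq2p\|F\|_F^2\quad\textrm{for all }F\in T,
\end{equation}
and there is a matrix $G_0=\PO G_0$ with $P_TG_0=UV^T$ and $\|P_\perp G_0\|\leq1/2$.

\gap
These are the usual conditions for exact recovery, and $G_0$ is a certificate for $M$. We use the following known estimates. Parts (a) and (b) are Lemmas 1--4 of \cite{C15}. Part (c) is Theorem 5.2 of \cite{LR15}, applied to a bipartite graph.

\gap
\textbf{Lemma 2.4.} \emph{Let $(U,V)$ be $\mu$-incoherent, let $W\in T$ be fixed, and let $\Omega\sim\mathrm{Ber}(p)$ with $np\geq C\mu r\log n$. Put $R=p^{-1}\PO$ and $W'=W-P_TRW$. With high probability,}

(a) \emph{$\|P_TRP_T-P_T\|\leq\frac12$ and $\|RW-W\|\lesssim\frac{\log n}p\|W\|_\infty+\sqrt{\frac{\log n}p}\,\|W\|_{\infty,2}$;}

(b) \emph{$\|W'\|_\infty\leq\frac12\|W\|_\infty$ and $\|W'\|_{\infty,2}\leq\frac12\nu^{-1/2}\|W\|_\infty+\frac12\|W\|_{\infty,2}$;}

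(c) \emph{$\|A_\Omega-p\one\one^T\|\lesssim\sqrt{np}$.}

\gap
The next lemma is the golfing construction of Gross \cite{G11} in the form given by Chen \cite{C15}. We use unequal batches to control the Frobenius norm.

\gap
\textbf{Lemma 2.5.} \emph{Let $(U,V)$ be $\mu$-incoherent, and let $Q\in T$ be fixed with $\|Q\|_\infty\leq\nu$ and $\|Q\|_{\infty,2}\leq\sqrt\nu$. Let $\Omega\sim\mathrm{Ber}(p)$ with $np\geq C\mu r\log^2n$. With high probability, (\ref{iso}) holds and there is a matrix $G=\PO G$ such that}
$$P_TG=Q,\qquad\|G-Q\|\leq1/2,\qquad\|G\|_F\lesssim\|Q\|_F/\sqrt p.$$
\emph{In particular, $Q=UV^T$ shows that $\Omega$ is $p$-regular for $M$, with $\|G_0\|_F\lesssim\sqrt{r/p}$.}

\gap
\emph{Proof.} Lemma 2.4(a) gives (\ref{iso}). Let $L=\lceil\log_2n\rceil$ and $p_k=\frac p2(2^{-k}+1/L)$ for $1\leq k\leq L$. Since $\sum p_k\leq p$, we may realize independent sets $\Omega_k\sim\mathrm{Ber}(p_k)$ inside $\Omega$. Put $R_k=p_k^{-1}P_{\Omega_k}$, $W_0=Q$ and $W_k=W_{k-1}-P_TR_kW_{k-1}$. The matrix $W_{k-1}$ is independent of $\Omega_k$, so Lemma 2.4 applies at each step. By induction,
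$$\|W_k\|_F\leq2^{-k}\|Q\|_F,\quad\|W_k\|_\infty\leq2^{-k}\nu,\quad\|W_k\|_{\infty,2}\leq(k+1)2^{-k}\sqrt\nu.$$
Let $G'=\sum_kR_kW_{k-1}$. Then $P_TG'=Q-W_L$. Since $p_k\geq p/(2L)$, Lemma 2.4(a) gives $\|P_\perp G'\|\leq\sum_k\|R_kW_{k-1}-W_{k-1}\|\leq1/4$. Moreover,
$$\|R_kW_{k-1}\|_F^2\leq2\|W_{k-1}\|_F^2/p_k\lesssim2^{-k}\|Q\|_F^2/p,$$
so $\|G'\|_F\lesssim\|Q\|_F/\sqrt p$. By (\ref{iso}) there is $F\in T$ with $P_T\PO F=W_L$ and $\|\PO F\|_F^2\leq2\|W_L\|_F^2/p$. As $\|Q\|_F^2\leq n\nu\leq np$, this is at most $2/n\leq1/16$. Take $G=G'+\PO F$. ~$\Box$

\section{An error bound for the optimality system}

This section is deterministic. We assume that $M$ is $\mu$-incoherent, that $\Omega$ is $p$-regular for $M$, and that $Z$ has a certificate $G$. Define
$$H=Z-M,\qquad\varepsilon=\|\PO H\|_F,\qquad D=\|Z\|_*-\ip{G_0}Z,\qquad\beta=\|A_\Omega-p\one\one^T\|.$$
Thus $\varepsilon$ is the infeasibility of $Z$ in the noise-free problem, and $D$ is the gap of the primal-dual pair $(Z,G_0)$. With $X,Y$ as in (\ref{KKT}), write
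$$X=UP+\bar X,\qquad Y=VP'+\bar Y,\qquad U^T\bar X=0,\qquad V^T\bar Y=0.$$
Then $P_\perp H=\bar X\bar Y^T$. Let $h=\|P_TH\|_F$, and let $d_i$ and $d'_i$ be the squared norms of the $i$th rows of $\bar X$ and $\bar Y$.

\gap
\textbf{Lemma 3.1.} \emph{We have $D\geq\frac12\|P-P'\|_F^2+\frac14(\|d\|_1+\|d'\|_1)$. In particular,}
$$\|P_\perp H\|_F\leq(\|d\|_1\|d'\|_1)^{1/2}\leq2D.$$

\emph{Proof.} By (\ref{KKT}),
$$D=\tfrac12\left(\|P\|_F^2+\|\bar X\|_F^2+\|P'\|_F^2+\|\bar Y\|_F^2\right)-\ip P{P'}-\ip{P_\perp G_0}{\bar X\bar Y^T}.$$
The last inner product is at most $\frac12\|\bar X\|_F\|\bar Y\|_F\leq\frac14(\|d\|_1+\|d'\|_1)$. ~$\Box$

\gap
This is all that $G_0$ tells us, and it allows $d$ to be concentrated on a single row. The certificate $G$ gives a second estimate, on which the rest of the analysis rests.

\gap
\textbf{Lemma 3.2.} \emph{Both $\|d\|$ and $\|d'\|$ are at most $\zeta:=\varepsilon+\sqrt{2\nu}\,(h+D)$.}

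\gap
\emph{Proof.} Let $\Pi=I-UU^T$. Since $\Pi M=0$, we have $\Pi H=\bar XY^T$. Hence $\Pi HV=\bar XP'^T$, and $GY=X$ gives $\Pi HG^T=\bar X\bar X^T+\bar XP^TU^T$. Therefore
\begin{equation}\label{identity}
\bar X\bar X^T=HG^T-UU^THG^T-\Pi HVU^T-\bar X(P-P')^TU^T.
\end{equation}
The diagonal of the left-hand side is $d$. The rows of $G$ have norm at most one and are supported on $\Omega$, so the diagonal of $HG^T$ has norm at most $\varepsilon$. By incoherence, the diagonal of any matrix $UA^T$ or $AU^T$ has norm at most $\sqrt\nu\|A\|_F$. Thus
$$\|d\|\leq\varepsilon+\sqrt\nu\left(\|U^TH\|_F+\|\Pi HV\|_F+\|\bar X\|_F\|P-P'\|_F\right).$$
Now $\|U^TH\|_F^2+\|\Pi HV\|_F^2=h^2$, and $\|\bar X\|_F\|P-P'\|_F\leq\sqrt2D$ by Lemma 3.1. This proves the bound for $d$. The bound for $d'$ follows by transposition. ~$\Box$

\gap
We can now bound the distance to $M$ by the gap and the infeasibility.

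\gap
\textbf{Theorem 3.3.} \emph{Let $M$ be $\mu$-incoherent, let $\Omega$ be $p$-regular for $M$, and let $Z$ be any matrix that has a certificate. If $16\beta\nu\leq p$, then}
\begin{equation}\label{EB1}
\|Z-M\|_F\leq9D+3\left(1+\sqrt\beta\right)\frac\varepsilon{\sqrt p}.
\end{equation}
\emph{Without any condition on $\beta$,}
\begin{equation}\label{EB2}
\|Z-M\|_F\lesssim\left(1+\frac{\beta\nu}{p^{3/2}}\right)D+\frac\varepsilon{\sqrt p}+\left(\frac{\beta\sqrt\nu}{p^{3/2}}\,D\varepsilon\right)^{1/2}.
\end{equation}

\emph{Proof.} The square of the $(i,j)$ entry of $\bar X\bar Y^T$ is at most $d_id'_j$. By Lemmas 3.1 and 3.2,
\begin{equation}\label{mixing}
\|\PO P_\perp H\|_F^2\leq d^TA_\Omega d'\leq p\|d\|_1\|d'\|_1+\beta\|d\|\|d'\|\leq4pD^2+\beta\zeta^2.
\end{equation}
Together with (\ref{iso}), this gives
$$\sqrt{p/2}\;h\leq\|\PO P_TH\|_F\leq(1+\sqrt\beta)\varepsilon+2\sqrt p\,D+\sqrt{2\beta\nu}\,(h+D).$$
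If $16\beta\nu\leq p$, then $\sqrt{2\beta\nu}\leq\frac12\sqrt{p/2}$, and so
$$h\leq2\sqrt2\,(1+\sqrt\beta)\varepsilon/\sqrt p+(4\sqrt2+1)D.$$
Since $\|H\|_F\leq h+2D$, we obtain (\ref{EB1}).

For (\ref{EB2}), let $E_i$ be the diagonal matrix formed from the $i$th row of $A_\Omega$, and put $s_i=\|\bar Y^TE_iV\|_F^2$. The $i$th row of $(\PO P_\perp H)V$ is the $i$th row of $\bar X$ times $\bar Y^TE_iV$, so its squared norm is at most $d_is_i$. Applying (\ref{iso}) to the matrices $A'V^T$ supported on row $i$ shows that $\|E_iV\|^2\leq2p$. Hence $s_i\leq2p\|d'\|_1$. Also, since $\bar Y^TV=0$,
$$\sum_is_i=\sum_{k,l}\sum_i\Big(\sum_j(A_\Omega-p\one\one^T)_{ij}\bar Y_{jk}V_{jl}\Big)^2\leq\beta^2\sum_{j,k,l}\bar Y_{jk}^2V_{jl}^2\leq\beta^2\nu\|d'\|_1.$$
It follows that $\|s\|\leq\beta\sqrt{2p\nu}\,\|d'\|_1$. Adding the corresponding estimate for the columns, we get
$$\|P_T\PO P_\perp H\|_F^2\leq\|(\PO P_\perp H)V\|_F^2+\|U^T(\PO P_\perp H)\|_F^2\leq4\beta\sqrt{2p\nu}\,\zeta D.$$
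By (\ref{iso}),
$$\tfrac p2h^2\leq\ip{\PO P_TH}{\PO H}-\ip{P_TH}{\PO P_\perp H}\leq h\left(\sqrt{2p}\,\varepsilon+\|P_T\PO P_\perp H\|_F\right).$$
Therefore
$$h^2\lesssim\frac{\varepsilon^2}p+\frac{\beta\sqrt\nu}{p^{3/2}}\,D\varepsilon+\frac{\beta\nu}{p^{3/2}}\,D(h+D).$$
Solving this quadratic inequality for $h$ yields (\ref{EB2}). ~$\Box$

\gap
\textbf{Remark 3.4.} Spectral estimates like (\ref{mixing}) are familiar in matrix completion \cite{BJ14,CL19}. In the analysis of factorized models, the row norms occurring in them are controlled by adding a penalty to the objective \cite{GLM16,CL19}. Identity (\ref{identity}) shows that the KKT system of (\ref{NM}) already provides such control. Lemma 3.2 says nothing about points of the descent cone that have no certificate, so there is no conflict with \cite{KS21}.

\section{Robust stability under random sampling}

It remains to estimate the gap $D$ at an optimal solution of (\ref{NM}).

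\gap
\textbf{Theorem 4.1.} \emph{Let $M$ be a $\mu$-incoherent matrix of rank $r$, and let $\Omega\sim\mathrm{Ber}(p)$ with $np\geq C(\mu^2r^2+\mu r\log^2n)$. With high probability, for all admissible $(B,\delta)$, every optimal solution $Z^*$ of (\ref{NM}) satisfies}
$$\|Z^*-M\|_F\leq C\min\left\{np,~\frac{\mu^2r^2}p\right\}^{1/4}\frac\delta{\sqrt p}.$$

\emph{Proof.} By Lemmas 2.4 and 2.5, with high probability $\Omega$ is $p$-regular, $\|G_0\|_F\lesssim\sqrt{r/p}$ and $\beta\lesssim\sqrt{np}$. The assumption $np\geq C\mu^2r^2$ then gives $16\beta\nu\leq p$. By Lemma 2.2, Theorem 3.3 applies to $Z^*$.

Put $\tau=\delta/\sqrt p$. Since $M$ is feasible, $\varepsilon\leq2\delta$ and $\|Z^*\|_*\leq\|M\|_*=\ip{G_0}M$. Hence
\begin{equation}\label{gapbound}
D\leq\ip{G_0}{M-Z^*}\leq\|G_0\|_F\,\varepsilon\lesssim\sqrt r\,\tau.
\end{equation}
As $r^2\leq np$, the bound (\ref{EB1}) gives $\|Z^*-M\|_F\lesssim(np)^{1/4}\tau$.

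Suppose now that $\mu^2r^2/p\leq np$. Then $\beta\nu p^{-3/2}\lesssim\mu r/(p\sqrt n)\leq1$ and $\beta\sqrt\nu\,p^{-3/2}\lesssim\sqrt{\mu r}/p$. So (\ref{EB2}) gives $\|Z^*-M\|_F\lesssim\sqrt r\,\tau+(\mu r^2/p)^{1/4}\tau$. Since $\mu\geq1$, the theorem follows. ~$\Box$

\gap
The error bound also covers matrices that are only close to low rank, and a parameter $\delta$ that is unrelated to the actual noise level.

\gap
\textbf{Corollary 4.2.} \emph{Under the assumptions of Theorem 4.1, with high probability the following hold for all $B$, all $\delta\geq0$ and every optimal solution $Z^*$ of (\ref{NM}).}

(i) \emph{For every feasible matrix $\widetilde M$,}
$$\|Z^*-\widetilde M\|_F\lesssim\|\widetilde M-M\|_*+(np)^{1/4}\,\frac{\delta+\|\PO(\widetilde M-M)\|_F}{\sqrt p}.$$

(ii) \emph{Whether or not $M$ is feasible,}
$$\|Z^*-M\|_F\lesssim(np)^{1/2}\,\frac{\delta+\|B-\PO M\|_F}{\sqrt p}.$$

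\emph{Proof.} Both parts follow from (\ref{EB1}). In (i) we have $\varepsilon\leq2\delta+\|\PO(\widetilde M-M)\|_F$, and (\ref{gapbound}) becomes $D\leq\|\widetilde M-M\|_*+\|G_0\|_F\,\varepsilon$. In (ii) we have $\varepsilon\leq\delta+\|B-\PO M\|_F$. If $G$ is a certificate for $Z^*$, then $\ip{G-G_0}M\leq0$, and hence $D\leq\ip{G-G_0}{Z^*-M}\leq2\sqrt n\,\varepsilon$. ~$\Box$

\section{Sharpness of the stability bound}

We now construct data for which the optimal solutions of (\ref{NM}) are far from $M$. The first lemma turns a matrix with a certificate into an optimal solution.

\gap
\textbf{Lemma 5.1.} \emph{Let $G$ be a certificate for $Z_0\neq0$, and let $e>0$ satisfy $e\geq\|\PO(Z_0-M)\|_F$. Put}
$$s=\frac{2e\|G\|_F}{\|Z_0\|_*},\qquad\chi=\frac{\|G\|_F\|\PO Z_0\|_F}{\|Z_0\|_*},\qquad Z=(1-s)Z_0,$$
\emph{and suppose that $s<1$. Then there are admissible data with $\delta\leq5\chi^2e$ for which $Z$ solves (\ref{NM}). Every optimal solution agrees with $Z$ on $\Omega$ and has $G$ as a certificate.}

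\gap
\emph{Proof.} Note that $\chi\geq1$. Let $H=Z-M$ and $\eta=-\ip GH$. Then $\eta\geq s\|Z_0\|_*-e\|G\|_F=e\|G\|_F$ and $\|\PO H\|_F\leq(1+2\chi)e$. Define
$$\lambda=\frac{\|\PO H\|_F^2}{2\eta}>0,\qquad B=\PO Z+\lambda G,\qquad\delta=\lambda\|G\|_F\leq5\chi^2e.$$
Expanding the square gives $\|B-\PO M\|_F=\delta$, so both $M$ and $Z$ are feasible. Any feasible $Z'$ satisfies
$$\|Z'\|_*\geq\ip G{Z'}\geq\ip GB-\delta\|G\|_F=\ip GZ=\|Z\|_*.$$
Equality holds only if $G$ is a certificate for $Z'$ and $\PO Z'=B-\lambda G$. ~$\Box$

\gap
To keep $\chi$ bounded we need certificates of small Frobenius norm. They will be assembled from doubly stochastic blocks.

\gap
\textbf{Lemma 5.2.} \emph{Let the entries of an $m\times m$ array be observed independently with probability $p$. With probability at least $1-\exp(-m)$, one can delete $l\leq\min\{m,768/p\}$ rows and $l$ columns so that the remaining array, if nonempty, carries a doubly stochastic matrix which is supported on observed entries and has squared Frobenius norm at most $8/p$.}

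\gap
\emph{Proof.} Put $a=96/p$ and $b=mp/8$. If $m\leq8a$, delete everything. Assume $m>8a$, and let $\#(S,S')$ be the number of observed entries in $S\times S'$. By the Chernoff bound, outside an event of probability $4^m\exp(-3m)$ we have $\#(S,S')\geq p|S||S'|/2$ whenever $p|S||S'|\geq24m$. In particular,
\begin{equation}\label{expand}
|S'|\geq m/4\ \textrm{ and }\ \#(S,S')<b|S|\quad\Longrightarrow\quad|S|<a,
\end{equation}
and the same holds with rows and columns interchanged.

By the max-flow min-cut theorem, the observed entries of an $m_1\times m_1$ subarray support a doubly stochastic matrix with entries at most $1/b$, unless it has row and column sets with
$$\#(S,S')<b(|S|+|S'|-m_1).$$
Start with the whole array, and proceed as follows while such a pair exists. If $|S|\leq|S'|$, mark and delete the rows in $S$, and delete $|S|$ columns including all those outside $S'$. This is possible because $m_1-|S'|<|S|$. If $|S|>|S'|$, interchange the roles of rows and columns.

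We claim that fewer than $a$ rows and fewer than $a$ columns are ever marked. Suppose this holds before a step with $|S|\leq|S'|$. Then $m_1>m-2a$ and $|S'|>m_1/2\geq m/4$, so $|S|<a$ by (\ref{expand}). After the step more than $m-3a\geq m/4$ columns remain. By construction, the set $S^*$ of all marked rows has fewer than $b|S^*|$ observed entries in these columns. Thus $|S^*|<a$ by (\ref{expand}), and the claim follows.

The procedure therefore stops with $l<2a$. The resulting matrix has squared Frobenius norm at most $m/b=8/p$. ~$\Box$

\gap
\textbf{Theorem 5.3.} \emph{Let $M=\one\one^T$, so that $\mu=r=1$, and let $\Omega\sim\mathrm{Ber}(p)$ with $np\geq C\log^2n$. With high probability, there are admissible data for which every optimal solution $Z^*$ of (\ref{NM}) satisfies}
$$\|Z^*-M\|_F\geq c\min\{np,~1/p\}^{1/4}\frac\delta{\sqrt p}.$$

\emph{Proof.} If $p>1/100$, take $B=0$ and $\delta=n$, so that $Z^*=0$. Assume $p\leq1/100$, and put $m=\lceil2np\rceil$ and $\Lambda=m+pm^2$. We reveal $\Omega$ in stages, each of which succeeds with high probability.

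Reveal row $1$, choose two observed entries $(1,j_0)$ and $(1,j_1)$, and reveal column $j_0$. This row and this column have at most $m$ observed entries each. Choose a set $J_0$ of $m$ columns that excludes $j_0,j_1$ and contains all other columns observed in row $1$. Choose a set $I_0$ of $m$ rows that excludes row $1$ and contains all other rows observed in column $j_0$.

Reveal $I_0\times J_0$ and apply Lemma 5.2. For each of the $l$ deleted columns, scan the unused rows outside $I_0\cup\{1\}$ until an observed entry is found, and match the column to that row. In the same way, match the $l$ deleted rows to distinct columns outside $J_0\cup\{j_0,j_1\}$. Each scan has at least $n/2$ candidates and fails with probability at most $\exp(-np/2)$. Let $I_1$ and $J_1$ be $I_0$ and $J_0$ together with the new rows and columns. Then $|I_1|=|J_1|\leq2m$, and $\Omega\cap(I_1\times J_1)$ supports a doubly stochastic matrix $G_1$ with $\|G_1\|_F^2\leq8/p+2l\lesssim1/p$. The scans reveal only $2l$ observed entries. Applying the Chernoff bound to $I_0\times J_0$ and to the unrevealed entries, we obtain $|\Omega\cap(I_1\times J_1)|\lesssim\Lambda$.

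Let $I_2$ and $J_2$ be the complements of $I_1\cup\{1\}$ and $J_1\cup\{j_0\}$. They have a common size $n_2\geq n/2$, and no entry of $I_2\times J_2$ has been revealed. By Lemma 2.5, the observed entries of this block support a matrix $G_2$ with all row and column sums equal to one, $\|G_2-\one\one^T/n_2\|\leq1/2$ and $\|G_2\|_F^2\lesssim1/p$. Let $G$ be the direct sum of the entry $1$ at $(1,j_0)$, the block $G_1$ and the block $G_2$. Then $G=\PO G$, $\|G\|=1$ and $\|G\|_F\lesssim p^{-1/2}$.

Regard $\{1\}$ and $\{j_0\}$ as group $0$, and $I_k$ and $J_k$ as group $k$ for $k=1,2$. For $\omega=\Lambda^{-1/8}$ and small $t>0$, put
$$x_0=(1-t,\sqrt t/\omega),\qquad x_1=(1,\sqrt t\,\omega),\qquad x_2=(1,0).$$
Let $X,Y\in\mathbb{R}^{n\times2}$ assign $x_k$ to the rows and the columns of group $k$, respectively. Then $GY=X$ and $\|X\|_F=\|Y\|_F$. So $Z_0=XY^T$ satisfies $\ip G{Z_0}=\|X\|_F\|Y\|_F\geq\|Z_0\|_*$, and $G$ is a certificate for $Z_0$. The matrix $Z_0-M$ is constant on the nine blocks, with values
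$$t\begin{pmatrix}\omega^{-2}-2+t&0&-1\\0&\omega^2&0\\-1&0&0\end{pmatrix}.$$
The only observed entry in the two off-diagonal nonzero blocks is $(1,j_1)$. Hence
$$\|\PO(Z_0-M)\|_F^2\lesssim t^2(\omega^{-4}+\omega^4\Lambda)=2t^2\Lambda^{1/2}.$$
Apply Lemma 5.1 with $e=Ct\Lambda^{1/4}$. As $t\to0$, we have $s\to0$ and $\chi\to\|G\|_F|\Omega|^{1/2}/n\lesssim1$. For small $t$ we thus obtain admissible data with $\delta\lesssim t\Lambda^{1/4}$.

Every optimal solution $Z^*$ has the certificate $G$, so $Z^*G^TG=Z^*$ by (\ref{KKT}). By the choice of $G_2$, each row of $Z^*$ is then constant on $J_2$. In row $1$ this constant is $Z^*_{1j_1}=(1-s)(1-t)\leq1-t$. Therefore
$$\|Z^*-M\|_F\geq t\sqrt{n/2}\geq c\,\frac{\sqrt{np}}{\Lambda^{1/4}}\cdot\frac\delta{\sqrt p}.$$
Since $\Lambda\lesssim np\max\{1,np^2\}$, the proof is complete. ~$\Box$

\gap
Theorems 4.1 and 5.3 together give the following statement.

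\gap
\textbf{Corollary 5.4.} \emph{Fix $\mu\geq1$ and $r\geq1$, and let $np\geq C\mu r\log^2n$. For the class of $\mu$-incoherent matrices of rank at most $r$, the best bound on $\gamma(M,\Omega)$ that holds with high probability for each $M$ is of order $\min\{np,1/p\}^{1/4}$.}

\section{Instability below the quadratic sampling level}

The condition $np\geq C\mu^2r^2$ was used to absorb the term $\sqrt{2\nu}\,h$ of Lemma 3.2. We now show that this term reflects a real effect. When $np$ is much smaller than $r^2$, a perturbation can be amplified at every level of a tree of observed entries.

\gap
\textbf{Theorem 6.1.} \emph{Fix $q\in(1,2)$. Let $r=r(n)$ satisfy $\log r/\log\log n\to\infty$ and $\log r/\log n\to0$, and let $np=r^q$. Let $v_1,\dots,v_n$ be independent and uniform on $\{\pm r^{-1/2}\}^r$, let $M_{ij}=\ip{v_i}{v_j}$, and let $\Omega\sim\mathrm{Ber}(p)$ be independent of $M$. With probability tending to one, $M$ has rank $r$, is $2$-incoherent, and is exactly recovered from noise-free data. Moreover, there are admissible data for which (\ref{NM}) has a unique solution $Z^*$, and}
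$$\|Z^*-M\|_F\geq n^{1/q-1/2-o(1)}\frac\delta{\sqrt p}.$$

\emph{Proof.} Put
$$\Delta=np,\qquad\theta=\sqrt{6\log n/r},\qquad\rho=5\theta,\qquad\ell=\lfloor\log n/\log\Delta\rfloor-3,\qquad\xi=\rho^\ell.$$
Then $\Delta=n^{o(1)}$, $\Delta^\ell\leq n/\Delta^3$, $\Delta\rho^2\geq2$ and $\xi^2=n^{-1/q+o(1)}$. All random events asserted below have probability tending to one.

\emph{Step 1: the vectors and the tree.} Let $N$ be the $n\times r$ matrix with rows $v_i$. Hoeffding's inequality gives $|\ip{v_i}{v_j}|\leq\theta$ for all $i\neq j$. Since $\mathbb{E}\|N^TN-(n/r)I\|_F^2\leq n$, all eigenvalues of $N^TN$ are $(1+o(1))n/r$. So $M=NN^T$ has rank $r$ and is $2$-incoherent. Exact recovery follows from Lemma 2.5 and (\ref{EB2}), because $\varepsilon=D=0$ for a solution of the noise-free problem.

View the off-diagonal entries of $\Omega$ as a bipartite graph on the rows and columns. Write $v_x$ for the vector attached to the index of a vertex $x$. Run a breadth-first search from row $1$ to depth $\ell$. Let $L_k$ be the set of vertices at depth $k$, and let $K=L_0\cup\dots\cup L_{\ell-1}$. The search reveals only off-diagonal entries in the rows and columns that belong to $K$. Comparison with a branching process gives $\mathbb{E}|L_k|\leq\Delta^k$ and $\mathbb{E}|L_k|^2\leq2\Delta^{2k}$. By Markov's inequality,
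\begin{equation}\label{mass}
\sum_{k\leq\ell}|L_k|\rho^{2k}\leq n\xi^2/\Delta^2.
\end{equation}
In particular, the tree has at most $n/\Delta^2$ vertices. By the Chernoff bound, the set $J_x$ of children of each $x\in K$ satisfies $\Delta/4\leq|J_x|\leq2\Delta$. We also have
\begin{equation}\label{l1}
\sum_{y\in J_x}|\ip{v_y}b|\geq\frac{|J_x|}{2\sqrt r}\|b\|\quad\textrm{for all }x\in K,~b\in\mathbb{R}^r.
\end{equation}
Indeed, $J_x$ is independent of the vectors, and for $\|b\|=1$ each term has mean at least $(2r)^{-1/2}$ by Khintchine's inequality. By symmetrization and contraction, the largest downward deviation of the sum over the unit sphere has mean at most $2|J_x|^{1/2}$. By the bounded differences inequality, it exceeds its mean by $(|J_x|\log n)^{1/2}$ with probability at most $n^{-2}$. Since $\Delta/(r\log n)\to\infty$, a union bound gives (\ref{l1}).

\emph{Step 2: an additional pair of singular vectors.} Denote the parent of $x$ by $x'$. Working down the tree, we assign a number $z_x$ to each vertex and a weight $g_x$ to the edge between $x$ and $x'$. At the root we put $z_x=1$ and interpret $g_x$, $z_{x'}$ and $v_{x'}$ as zero. For $x\in K$, choose weights such that
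\begin{equation}\label{rec1}
\sum_{y\in J_x}g_yv_y=v_x-g_xv_{x'},\qquad|g_y|\leq16\sqrt r/\Delta\leq\rho.
\end{equation}
This is possible by (\ref{l1}) and duality, since the right-hand side has norm at most $2$. Let $\phi_x$ be the vector in the span of $v_x$ and $v_{x'}$ with
\begin{equation}\label{rec2}
\ip{\phi_x}{v_{x'}}=0,\qquad\ip{\phi_x}{v_x}=z_x-g_xz_{x'},
\end{equation}
and put $z_y=\ip{\phi_x}{v_y}$ for $y\in J_x$. Taking the inner product of (\ref{rec1}) with $\phi_x$ gives
\begin{equation}\label{rec3}
\sum_{y\in J_x}g_yz_y=z_x-g_xz_{x'}.
\end{equation}
Explicitly, $\phi_x=(z_x-g_xz_{x'})(v_x-\alpha v_{x'})/(1-\alpha^2)$, where $\alpha=\ip{v_x}{v_{x'}}$. Adjacent vertices have different indices, so $|\alpha|\leq\theta$ and $|\ip{v_x}{v_y}|\leq\theta$. Since $|g_x|\leq\rho$, induction on $k$ gives
\begin{equation}\label{decay}
|z_x|\leq\rho^k\quad(x\in L_k,~k\leq\ell),\qquad\|\phi_x\|\leq3\rho^k\quad(x\in L_k,~k<\ell).
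\end{equation}

We next extend $z$ to the remaining vertices. Let $u^\circ\in\mathbb{R}^n$ contain the values on the rows in the tree and be zero elsewhere. Then $\|u^\circ\|\leq\sqrt n\,\xi/\Delta$ by (\ref{mass}). Let $\bar N$ be $N$ with the rows in the tree replaced by zero. The eigenvalues of $\bar N^T\bar N$ are still $(1+o(1))n/r$. Hence all entries of
$$u'=-\bar N(\bar N^T\bar N)^{-1}N^Tu^\circ$$
are $O(\sqrt{r/n}\,\|u^\circ\|)=o(\xi)$. Let $f$ be an extreme point of the set of vectors in $[-1,1]^n$ that vanish on the rows in the tree and satisfy $N^Tf=0$. All but at most $r$ of its other entries equal $\pm1$. Thus $u=u^\circ+u'+\sigma f$ has norm $\sqrt n\,\xi$ for some $\sigma=(1+o(1))\xi$. Construct $w$ from the columns in the same way, and let $z$ equal $u$ on the rows and $w$ on the columns. We have
\begin{equation}\label{uw}
N^Tu=N^Tw=0,\qquad\|u\|=\|w\|=\sqrt n\,\xi,\qquad|z_x|\leq2\xi\quad(x\notin K).
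\end{equation}

\emph{Step 3: a certificate.} Let $U=N(N^TN)^{-1/2}$. The matrices $X=[U,u/\|u\|]$ and $Y=[U,w/\|w\|]$ have orthonormal columns. Let $G_1$ be the matrix of the weights $g_x$. Splitting the edges of the tree by the parity of their depth gives two families of disjoint stars, so $\|G_1\|\lesssim\sqrt{r/\Delta}=o(1)$. Put
$$X'=X-G_1Y,\qquad Y'=Y-G_1^TX,$$
and let $\widetilde X,\widetilde Y$ be $X,Y$ with the rows indexed by $K$ replaced by zero. By (\ref{rec1}) and (\ref{rec3}), $X'$ and $Y'$ also vanish on $K$. Therefore
\begin{equation}\label{compat}
\widetilde X^TX'=I-X^TG_1Y=Y'^T\widetilde Y.
\end{equation}
By (\ref{mass}) and the bound on $\|G_1\|$, the matrices $\widetilde X,X'$ are within $o(1)$ of $X$ in the spectral norm, and $\widetilde Y,Y'$ are within $o(1)$ of $Y$. The rows of all four have norm $O(\sqrt{r/n})$. For $X'$ and $Y'$, this holds because a vertex $x\notin K$ meets at most one edge of the tree, and then $|g_xz_{x'}|\leq\xi$.

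Write $A^+=(A^TA)^{-1}A^T$, and define
$$Q=X'\widetilde Y^++(\widetilde X^+)^TY'^T-(\widetilde X^+)^T(\widetilde X^TX')\widetilde Y^+.$$
This matrix vanishes on the rows and columns in $K$ and belongs to the tangent space of the ranges of $\widetilde X$ and $\widetilde Y$. By (\ref{compat}), $Q\widetilde Y=X'$ and $Q^T\widetilde X=Y'$. The estimates above show that these ranges are $O(1)$-incoherent and that
$$\|Q\|_\infty\lesssim r/n,\qquad\|Q\|_{\infty,2}\lesssim\sqrt{r/n},\qquad\|Q-XY^T\|=o(1).$$

Condition on the vectors and on the search. Resample $\Omega$ independently in the rows and columns of $K$, which produces a $\mathrm{Ber}(p)$ set. Apply Lemma 2.5 to this set and $Q$, with rank $r+1$ and a large constant $\mu$. In the resulting matrix, replace the rows and columns of $K$ by zero. This gives $G_2=\PO G_2$ with $G_2Y=X'$, $G_2^TX=Y'$ and $\|G_2-Q\|\leq1/2$. Consequently $G=G_1+G_2$ satisfies
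\begin{equation}\label{cert}
G=\PO G,\qquad GY=X,\qquad G^TX=Y,\qquad\|G-XY^T\|<1.
\end{equation}
Let $\widetilde T$ consist of the matrices $\widetilde XA^T+A'\widetilde Y^T$ with $A$ and $A'$ vanishing on $K$. The same application of Lemma 2.5 shows, through (\ref{iso}), that $\PO$ is injective on $\widetilde T$.

\emph{Step 4: a direction that is almost unobserved.} Put $a_x=-z_x\phi_x$ for $x\in K$ and $a_x=0$ otherwise. Collect these vectors in matrices $A_1$ (for the rows) and $A_2$ (for the columns), and let
$$F=uw^T+A_1N^T+NA_2^T,\qquad\textrm{i.e.,}\quad F_{xy}=z_xz_y+\ip{a_x}{v_y}+\ip{a_y}{v_x}.$$
If $y$ is a child of $x$, the first two terms cancel and the third is zero by (\ref{rec2}). So $F$ vanishes on the edges of the tree.

Assign depth $\ell$ to the vertices outside the tree, and define the depth of an entry as the smaller of the depths of its row and column. By (\ref{decay}) and (\ref{uw}), $|F_{xy}|\leq10\rho^{2k}$ at depth $k$. Let $k<\ell$. A vertex of $L_{k+1}$ with $j$ neighbours in $L_k$ accounts for $j-1\leq\binom j2$ observed entries of depth $k$ outside the tree. All other such entries are diagonal. Their expected total number is thus at most
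$$\tfrac12np^2\,\mathbb{E}|L_k|^2+p\,\mathbb{E}|L_k|\leq2\Delta^{2k+2}/n.$$
The expected number of observed entries of depth $\ell$ is at most $n\Delta$. Since
$$\sum_{k<\ell}2\Delta^{2k+2}\rho^{4k}/n+n\Delta\xi^4\leq2n\Delta\xi^4,$$
Markov's inequality gives the first of the bounds
\begin{equation}\label{F}
\|\PO F\|_F\leq\sqrt n\,\Delta\xi^2=n^{1/2-1/q+o(1)},\qquad\|F\|_F\geq\tfrac12\sqrt{n/r}.
\end{equation}
For the second, note that $F_{1j}=w_j-\ip{v_1}{v_j}$ for the columns $j$ outside the tree. Over these columns $\sum_j\ip{v_1}{v_j}^2=(1+o(1))n/r$, while $|w_j|\leq2\xi=o(r^{-1/2})$.

\emph{Step 5: an optimal solution.} Fix a realization with all the above properties, and let $t\to0^+$. Let $\Gamma_i=(N+tA_i)^T(N+tA_i)$, and let $S$ be the positive definite solution of $S\Gamma_1S=\Gamma_2$. The matrices
$$N_t=(N+tA_1)S^{1/2},\qquad N'_t=(N+tA_2)S^{-1/2}$$
tend to $N$ and have a common Gram matrix $\Gamma$.

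Solve the equations of Steps 2 and 3 again, with $N_t$ in place of $N$ for the rows and $N'_t$ for the columns. The solutions can be chosen to converge to the previous ones. For (\ref{rec1}) this holds because the vectors $v_y$, $y\in J_x$, span $\mathbb{R}^r$. The system (\ref{rec2}) is uniquely solvable. The vector $f$ is replaced by its projection onto the perturbed linear constraints, which have full rank. We obtain $u_t\to u$ and $w_t\to w$, and the matrices
$$X_t=[N_t\Gamma^{-1/2},u_t/\|u_t\|],\qquad Y_t=[N'_t\Gamma^{-1/2},w_t/\|w_t\|]$$
have orthonormal columns. Since $\Gamma$ is common to both and $\|u_t\|=\|w_t\|$, the identity (\ref{compat}) persists. Finally, $\PO$ remains injective on the perturbed space $\widetilde T_t$. The projection onto $\widetilde T_t$ therefore maps the matrices supported on the observed entries outside the rows and columns of $K$ onto $\widetilde T_t$, and $G_2$ can be corrected by a term that tends to zero. So for small $t$ there is a matrix $G_t$ satisfying (\ref{cert}) with $X_t,Y_t$.

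It follows that $\|G_t\|=1$ and that $G_t$ is a certificate for
$$Z_0=X_t\begin{pmatrix}\Gamma&0\\0&tn\xi^2\end{pmatrix}Y_t^T=(N+tA_1)(N+tA_2)^T+tu_tw_t^T=M+tF+o(t).$$
Apply Lemma 5.1 with $e=2t\sqrt n\,\Delta\xi^2$ and small $t$. We have $\|G_t\|_F\leq\sqrt n$, $\|M\|_*=n$ and $\|\PO M\|_F^2\leq|\Omega|\leq2n\Delta$. Hence $\chi^2\lesssim\Delta$ and $\delta\leq t\,n^{1/2-1/q+o(1)}$. The optimal solution $Z^*=(1-s)Z_0$ satisfies
$$\|Z^*-Z_0\|_F\leq2\sqrt n\,e=t\,n^{1-1/q+o(1)}.$$
Since $q<2$, this is negligible compared with $t\|F\|_F$. By (\ref{F}), $\sqrt p\,\|Z^*-M\|_F\geq\frac t4\sqrt{\Delta/r}\geq t$, which gives the asserted bound.

Any optimal solution has the certificate $G_t$. By (\ref{KKT}) and (\ref{cert}), it differs from $Z^*$ by a matrix $X_tEY_t^T$, and this difference vanishes on $\Omega$. Then $\widetilde X_tE\widetilde Y_t^T\in\widetilde T_t$ vanishes on $\Omega$ as well, so it is zero. Hence $E=0$, and $Z^*$ is unique. ~$\Box$

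\gap
Three comments on these results are in order.

(\textbf{i}) For $q>2$, Theorem 4.1 gives $\gamma(M,\Omega)=n^{o(1)}$ for the matrices of Theorem 6.1. So about $nr$ observations suffice for their exact recovery, whereas near-oracle stability of (\ref{NM}) needs about $nr^2$. Letting $q$ approach $1$ shows that the exponent $1/2$ of Cand\`es and Plan cannot be lowered uniformly over the range of exact recovery.

(\textbf{ii}) For bounded rank, the loss relative to the oracle is not monotone in the number of observations. It is largest, of order $n^{1/8}$, at $p=n^{-1/2}$.

(\textbf{iii}) The upper bounds hold for the farthest optimal solution and the lower bounds for the nearest one. The same orders therefore apply to weak stability in the sense of \cite{ZJL}, where only one optimal solution is required to be close to the target.

\section{Conclusions}

An explicit error bound for the KKT system determines the worst-case stability of nuclear norm minimization in matrix completion. For bounded rank and coherence, the factor $\sqrt n$ of Cand\`es and Plan is replaced by $\min\{np,1/p\}^{1/4}$, and this order is exact. For growing rank, a polynomial loss can reappear when $np=r^q$ with $1<q<2$. We have not proved an upper bound matching the exponent $1/q-1/2$ in that range, nor determined the best dependence on $\mu r$ in the second term of (\ref{main}). Our sampling condition also has one more logarithmic factor than exact recovery requires.

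\end{document}
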